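# Asymptotic expansions at any time for multidimensional fractional SDEs, with logarithms at rational Hurst indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ solve a differential equation driven by a fractional Brownian motion with Hurst index $H\neq 1/2$, and fix $t>0$. We expand $\mathrm E[f(X_{t+h})-f(X_t)\,|\,X_t]$ to all orders in $h$, in every $L^r$. The result holds in any dimension under Hörmander's condition when $H>1/4$, and for scalar equations for every $H$, without ellipticity. For irrational $H$, the expansion is a power series in $h$ and $h^{2H}$. When $2H=p/q$ in lowest terms, it is a power series in $h$, $h^{2H}$ and $h^p\log h$. For $H>1/4$, every such monomial occurs for some equation. For rational $H$, a logarithm occurs in every scalar equation with additive noise and a nonconstant bounded drift. This extends a theorem of Darses and Nourdin for irrational $H$ and corrects it for rational $H$.

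*Keywords:* asymptotic expansion; fractional Brownian motion; logarithmic terms; Malliavin calculus; rough paths

## 1. Introduction

Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst index $H$, and let $X$ be the $\mathbb R^e$-valued solution of

$$X_t=x+\int_0^tV_0(X_s)\,\mathrm ds+\sum_{i=1}^d\int_0^tV_i(X_s)\,\mathrm dB^i_s. \tag{1}$$

The vector fields are in $C_b^\infty$, that is, bounded together with all their derivatives. This paper describes the behaviour as $h\downarrow0$ of

$$\widetilde P_tf(h)=\mathrm E[\Delta_hf(X_t)\,|\,X_t],\qquad \Delta_hf(X_t)=f(X_{t+h})-f(X_t),$$

for fixed $t>0$ and $f\in C_b^\infty$. Throughout, we assume that

$$H\in(0,1)\setminus\{1/2\},\qquad\text{and } H>1/4 \text{ if } d\ge2.$$

Apart from the classical Brownian case, this is the whole range in which $B$ has a canonical rough path lift [7]. Equation (1) is understood in the rough path sense, which reduces to Young's sense for $H>1/2$ and to the Doss–Sussmann sense for $d=1$.

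At $t=0$, expansions in the powers $h^{2mH+n}$ were obtained by Baudoin and Coutin [2] and by Neuenkirch, Nourdin, Rößler and Tindel [14]. They do not transfer to $t>0$, because $X_t$ is correlated with the future increments of $B$. For scalar equations with $H>1/2$, Darses and Nourdin [8] identified the first order term at a positive time. In [9], Theorem 2(1), they stated that $\widetilde P_tf(h)$ has a full expansion in the powers $h^{2mH+n}$ when the scalar equation is also elliptic. They showed in addition that no such expansion exists if one conditions on the whole past. We know of no later result to all orders.

We prove three theorems.

- **Existence (Theorem 1).** A full expansion holds in every $L^r$, either under Hörmander's condition with $H>1/4$, or for scalar equations with no further hypothesis. Against smooth test functions of $X_t$, it holds for every equation (1). Its terms are
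$$h^{2mH+n}\quad\text{if $H$ is irrational},\qquad h^{2mH+n}\,(h^p\log h)^k\quad\text{if $2H=p/q$ in lowest terms}. \tag{2}$$
- **Optimality (Theorem 2).** For $H>1/4$, no nonconstant function can be removed from the list (2).
- **The first logarithm (Theorem 3).** For $\mathrm dX=b(X)\,\mathrm dt+\mathrm dB$ and rational $H$, we compute the coefficient of $h^{p+1}\log h$. It is nonzero for $f=\sin$ or $f=\cos$ unless $b$ is constant.

Thus the statement of [9], Theorem 2(1), is true for irrational $H$ and false for every rational $H\in(1/2,1)$.

A simple computation shows where the logarithms come from. In the additive equation, the drift at time $t-s$ is correlated with both $X_t$ and $X_{t+h}$. This produces integrals such as

$$\int_0^1s^{2H}(s+h)^{2H}\,\mathrm ds.$$

If $4H$ is not an integer, this is a power series plus a multiple of $h^{4H+1}$. If $H=3/4$, it contains the term $-\frac3{128}h^4\log h$. The recursion in [9] expands kernels of this kind for fixed $s$, and that expansion is not uniform as $s\to0$.

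Our proof conditions on the noise before time $t-\sqrt h$. As in Hairer [12], the remaining noise splits into a smooth prediction and an independent part. The conditional expectation of its signature satisfies an exact scaling equation, which is triangular. Logarithms arise only when two eigenvalues of this equation coincide, a mechanism familiar from the renormalization group [17]. No explicit formula for the expected signature, such as those of [2, 4], is needed. Malliavin calculus is used only to pass from test functions to conditional expectations, by a regularization argument in the spirit of [1].

Section 2 collects the background. Section 3 proves the existence of the expansion, and Section 4 studies its logarithmic terms.

## 2. Preliminaries

We write $\mathbb N=\{0,1,\dots\}$, fix $\kappa\in(0,H)$, and work on a bounded time interval. The letter $R$ denotes a random variable, $R\ge1$, with moments of all orders. Like the constant $C$, it may change from line to line.

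### 2.1. Signatures

Let $I=(i_1,\dots,i_j)$ be a word with letters in $\{0,\dots,d\}$. We write $|I|=j$ and $V_I=V_{i_1}\cdots V_{i_j}$. The weight $[I]$ is the number of zero letters plus $H$ times the number of other letters. The signature $S_{s,u}(z)$ of a path $z$ in $\mathbb R^{1+d}$ is the element of the tensor algebra with coordinates

$$S^I_{s,u}(z)=\int_{s<u_1<\dots<u_j<u}\mathrm dz^{i_1}_{u_1}\cdots\mathrm dz^{i_j}_{u_j}.$$

We regard $B$ as a path in $\mathbb R^{1+d}$ whose zeroth component vanishes. The following facts are in [11], Chapters 9, 10, 12 and 15.

**(a)** Let $\varepsilon\in\mathbb R$ and let $\gamma$ be an absolutely continuous path, possibly random. Translation of the lift of $B$ defines $S_{s,u}(\varepsilon B+\gamma)$. It is the limit in probability of the signatures of the piecewise linear interpolations of $\varepsilon B+\gamma$ on $[s,u]$. In particular, it is a function of the increments of this path, it commutes with rescaling of time, and it satisfies Chen's identity $S_{s,v}=S_{s,u}S_{u,v}$. Its coordinate $S^I$ is a homogeneous polynomial of degree $|I|$ in $(\varepsilon,\gamma)$, bounded by $C(R|\varepsilon|+|\gamma|_{1\text{-var}})^{|I|}$.

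**(b)** Let $S_{s,u}$ be the signature of $v\mapsto(v,B_v)$. Then $S^I_{s,u}$ belongs to the sum of the Wiener chaoses of order at most $|I|$, and has the law of $(u-s)^{[I]}S^I_{0,1}$.

**(c)** The solutions of (1) driven by the piecewise linear interpolations of $B$ converge to $X$ in every $L^r$. The $\kappa$-Hölder norm of $X$ has all moments. For $N\ge1/\kappa$ and smooth $\phi$,

$$\Big|\phi(X_u)-\sum_{|I|\le N}V_I\phi(X_s)\,S^I_{s,u}\Big|\le R\,\|\nabla\phi\|_{C^N}\,|u-s|^{N\kappa},\qquad s\le u. \tag{3}$$

This is the Euler estimate of [11], Chapter 10, applied to the equation satisfied by $(X,\phi(X))$.

### 2.2. Splitting the noise

Extend $B$ to $\mathbb R$ by the Mandelbrot–Van Ness formula, with a two-sided Brownian motion $W$. For $-\infty\le a<c\le\infty$, let $B^{a,c}$ be the process with increments

$$B^{a,c}_v-B^{a,c}_u=c_H\int_a^c\big[(v-s)_+^{H-1/2}-(u-s)_+^{H-1/2}\big]\,\mathrm dW_s.$$

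Thus $B=B^{-\infty,\infty}$. Let $\mathscr G_a$ be generated by the increments of $W$ before time $a$. We set

$$\bar B=B^{-\infty,-1},\qquad \tilde B=B^{-1,\infty}.$$

Let $\Gamma$ be the space of absolutely continuous paths $\gamma:[-1,\frac12]\to\mathbb R^{1+d}$, modulo constants, such that $\dot\gamma(u)=\sum_ja_ju^j$ on $[-\frac12,\frac12]$ and

$$\|\gamma\|=\int_{-1}^{-1/2}|\dot\gamma(u)|\,\mathrm du+\sum_{j\ge0}2^{-j}|a_j|<\infty.$$

It is a separable Banach space, and its norm dominates the total variation.

For $-\infty\le a<-1$, the path $B^{a,-1}$ belongs to $\Gamma$ and its norm has all moments. Indeed, its derivative at $u>-1$ is

$$c_H(H-\tfrac12)\int_a^{-1}(u-s)^{H-3/2}\,\mathrm dW_s.$$

The $L^r$ norm of this variable is $O((1+u)^{H-1})$, which is integrable in $u$. The $L^r$ norms of its Taylor coefficients at $u=0$ grow at most polynomially. By scaling and stationarity, $B^{c,\infty}$ differs from $B$ on $[c,\infty)$ by an absolutely continuous path, so (a) applies to it.

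For $\gamma\in\Gamma$ and $0<\lambda\le1/4$, put $\gamma^\lambda(u)=\gamma(\lambda u)$. Then

$$\gamma^\lambda=\sum_{j\ge1}\lambda^j\tau_j\gamma,\qquad \tau_j\gamma(u)=a_{j-1}u^j/j,\qquad\|\tau_j\|\le2^j. \tag{4}$$

### 2.3. Nondegeneracy

We call $X_t$ *nondegenerate* if it belongs to $\mathbb D^\infty$ and the inverse of its Malliavin matrix has all moments. In that case, integration by parts ([16], Proposition 2.1.4) gives, for every multi-index $\beta$,

$$|\mathrm E[\partial^\beta\phi(X_t)\,\xi]|\le C_\beta\|\phi\|_\infty,\qquad\phi\in C_b^\infty, \tag{5}$$

uniformly for $\xi$ in a bounded subset of $\mathbb D^\infty$.

*Hörmander's condition* requires that $V_1,\dots,V_d$, together with the iterated Lie brackets of length at least two of $V_0,\dots,V_d$, span $\mathbb R^e$ at $x$. If it holds and $H>1/4$, then $X_t$ is nondegenerate for every $t>0$. See [13] for the smoothness, and [3] and the proof of the main theorem of [5] for the inverse moments.

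## 3. Existence of the asymptotic expansion

Let $\Lambda=\{2mH+n:m,n\in\mathbb N\}$. For $\alpha\in\Lambda$, set

$$\nu_m(\alpha)=\#\{0\le j\le m:\alpha-2jH\in\mathbb N\},\qquad\nu(\alpha)=\sup_m\nu_m(\alpha).$$

So $\nu(\alpha)$ is the number of ways to write $\alpha$ as $2mH+n$.

If $H$ is irrational, then $\nu=1$. If $H$ is rational, we always write $2H=p/q$ in lowest terms, so that $q\ge2$. Write $\alpha=2m_0H+n_0$ with $m_0<q$. The representations of $\alpha$ are then $(m_0+jq,\,n_0-jp)$ for $0\le j\le n_0/p$. Hence $k<\nu(\alpha)$ if and only if $\alpha-kp\in\Lambda$. In both cases, the functions $h^\alpha\log^kh$ with $0\le k<\nu(\alpha)$ are exactly those listed in (2).

**Definition 1.** *Let $\mu:\Lambda\to\mathbb N$. A function $u$ of small $h>0$, with values in a Banach space $\mathscr E$, has a $\mu$-expansion if there are $u_{\alpha,k}\in\mathscr E$ such that, for every $N\in(0,\infty)\setminus\Lambda$,*

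$$u(h)=\sum_{\alpha<N}\ \sum_{k<\mu(\alpha)}u_{\alpha,k}\,h^\alpha\log^kh+O(h^N).$$

*The expansion is log-free if $u_{\alpha,k}=0$ for all $k\ge1$.*

Let $\mathcal P^\mu_N$ be the span of the scalar functions in this sum, and let $\mathcal P_N=\mathcal P_N^\nu$. These spaces are finite-dimensional and invariant under dilations of $h$. The coefficients of an expansion are unique. It therefore suffices to find, for arbitrarily large $N$, an element of $\mathcal P^\mu_N\otimes\mathscr E$ within $O(h^N)$ of $u$.

**Theorem 1.** *Let $t>0$ and $f\in C_b^\infty$.*

1. *For every $g\in C_b^\infty$, the function $\mathrm E[g(X_t)\Delta_hf(X_t)]$ has a $\nu$-expansion.*
2. *Assume either that $H>1/4$ and Hörmander's condition holds, or that $e=d=1$. Then there are $\sigma(X_t)$-measurable random variables $Z_{\alpha,k}$, with moments of all orders, such that for all $r\in[1,\infty)$ and $N\in(0,\infty)\setminus\Lambda$,*
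$$\Big\|\widetilde P_tf(h)-\sum_{0<\alpha<N}\ \sum_{k<\nu(\alpha)}Z_{\alpha,k}\,h^\alpha\log^kh\Big\|_{L^r}=O(h^N). \tag{6}$$

**Remark 1.** Taking $g=1$ gives an expansion of $\mathrm E[\Delta_hf(X_t)]$ for every equation (1). For nonscalar equations that do not satisfy Hörmander's condition, we claim only part (1).

**Remark 2.** The proof gives $Z_{\alpha,k}=\sum_{0<[J]\le\alpha}V_Jf(X_t)\,\zeta^J_{\alpha,k}$, where the $\zeta^J_{\alpha,k}$ are the coefficients of $\mathrm E[S^J_{t,t+h}|X_t]$. Each coefficient is thus a differential operator applied to $f$.

### 3.1. Two criteria for an expansion

The first criterion is an argument of Campanato type.

**Lemma 1.** *Let $u$ take values in a Banach space $\mathscr E$. Suppose that for every $N$ there are $M$ and $C$ with the following property: for all small $h$, some element of $\mathcal P_M\otimes\mathscr E$ is within $Ch^N$ of $u$ on $[h/4,h]$. Then $u$ has a $\nu$-expansion.*

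**Proof.** Fix $N\notin\Lambda$. Let $h_j=2^{-j}h_0$, with $h_0$ small, and let $\pi_j$ be the approximant on $[h_j/4,h_j]$. Then $\pi_{j+1}-\pi_j=O(h_j^N)$ on $[h_j/4,h_j/2]$. Since $\mathcal P_M$ is finite-dimensional and dilation invariant,

$$(\pi_{j+1}-\pi_j)(h)=\sum_{\alpha,k}c^j_{\alpha,k}\,(h/h_j)^\alpha\log^k(h/h_j),\qquad\|c^j_{\alpha,k}\|\le Ch_j^N.$$

For $h\in[h_{i+1},h_i]$, we have

$$u(h)=\pi_0(h)+\sum_{j<i}(\pi_{j+1}-\pi_j)(h)+O(h^N).$$

The term with indices $(j,\alpha,k)$ has norm at most $Ch^N(h/h_j)^{\alpha-N}|\log(h/h_j)|^k$. If $\alpha>N$, the sum of these bounds over $j<i$ is $O(h^N)$. If $\alpha<N$, their sum over $j\ge i$ is $O(h^N)$. We may therefore discard the terms with $\alpha>N$ and sum the others over all $j$. The resulting series converges in $\mathcal P_N\otimes\mathscr E$. □

**Lemma 2.** *Let $(Q_n)_{n\ge0}$ be projections on a Banach space $\mathscr E$, with $Q_nQ_{n'}=0$ for $n\ne n'$ and $\|Q_n\|\le c^{n+1}$. Put $C_\lambda=\sum_n\lambda^nQ_n$. Let $a\in\Lambda$, and let $K:(0,\frac12]\to\mathscr E$ be bounded. Suppose that, for every sufficiently small $\lambda>0$,*

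$$K(h)-\lambda^aC_\lambda K(h/\lambda)$$

*has a $\mu$-expansion. Then $K$ has a $(\mu+\mathbf 1_{a+\mathbb N})$-expansion.*

**Proof.** Fix $N>a$ with $N\notin\Lambda$, and let $M$ be the least integer with $a+M>N$. Choose $\lambda$ so small that $T=\lambda^a\sum_{n\ge M}\lambda^nQ_n$ has norm at most $\lambda^N/2$. We treat the components of $K$ separately.

*The component $v=K-\sum_{n<M}Q_nK$.* The function $v(h)-Tv(h/\lambda)$ has a $\mu$-expansion. On $\mathcal P_N^\mu\otimes\mathscr E$, the operator $\pi\mapsto\pi-T\pi(\cdot/\lambda)$ is triangular. Its diagonal entries $1-\lambda^{-\alpha}T$, $\alpha<N$, are invertible. Hence there is $\pi\in\mathcal P_N^\mu\otimes\mathscr E$ such that $w=v-\pi$ satisfies

$$\|w(h)\|\le\tfrac12\lambda^N\|w(h/\lambda)\|+Ch^N,\qquad h\le\lambda/2.$$

Iterating gives $w(h)=O(h^N)$.

*The component $v=Q_nK$, for $n<M$.* Put $a'=a+n<N$. Then $v(h)-\lambda^{a'}v(h/\lambda)$ has a $\mu$-expansion. Consider the operator $\pi\mapsto\pi-\lambda^{a'}\pi(\cdot/\lambda)$ on functions of the form $h^\alpha$ times a polynomial in $\log h$. It preserves the degree of the polynomial if $\alpha\ne a'$, and lowers it by exactly one if $\alpha=a'$. It therefore maps $\mathcal P_N^{\mu+\mathbf 1_{\{a'\}}}$ onto $\mathcal P_N^\mu$.

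So there is $\pi\in\mathcal P_N^{\mu+\mathbf 1_{\{a'\}}}\otimes\mathscr E$ such that $w(h)=h^{-a'}(v-\pi)(h)$ satisfies $w(h)-w(h/\lambda)=O(h^{N-a'})$. Telescoping gives

$$v(h)=\pi(h)+h^{a'}\omega(\log h)+O(h^N),$$

where $\omega$ is bounded and has period $|\log\lambda|$.

Now use the hypothesis for any other small $\lambda'$. It shows that

$$h^{a'}\big[\omega(\log h)-\omega(\log h-\log\lambda')\big]$$

is within $O(h^N)$ of an element of $\mathcal P_N^{\mu+\mathbf 1_{\{a'\}}}\otimes\mathscr E$. The bracket is bounded, so it has a limit as $h\to0$. It is periodic in $\log h$, so it is constant. This constant is zero because $\omega$ is bounded. Thus every large real number is a period of $\omega$, and $\omega$ is constant. □

### 3.2. The signature conditioned on the remote past

Fix a word $J$ and an integer $N$. Let $\mathbb T$ be the tensor algebra over $\mathbb R^{1+d}$ truncated at level $N$. Let $\mathscr E$ be the space of maps $\Phi:\Gamma\to\mathbb T$ whose coordinate $\Phi^I$ is a continuous polynomial of degree at most $|I|+|J|$. It is a Banach space for the supremum norm on the unit ball of $\Gamma$.

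For $0<h\le1/2$, define

$$G(h;\varepsilon,\gamma)=\mathrm E\big[S_{-1,0}(\varepsilon\tilde B+\gamma)\,S^J_{0,h}(\varepsilon\tilde B+\gamma)\big]=\sum_{m\ge0}\varepsilon^{2m}G_m(h)(\gamma). \tag{7}$$

Odd powers of $\varepsilon$ are absent because $\tilde B$ is symmetric. By (a), the sum is finite and each $G_m$ is a bounded $\mathscr E$-valued function. We write $G_m^{I,J}$ for its coordinates, which do not depend on the truncation level.

**Proposition 1.** *The function $G_m$ has a $\nu_m$-expansion in $\mathscr E$. In particular, its expansion is log-free if $H$ is irrational or $m<q$.*

**Proof.** Let $\lambda\le1/4$ and $h\le\lambda/2$. Write $\tilde B=\beta+B^{-\lambda,\infty}$, with $\beta=B^{-1,-\lambda}$. We use three properties of this decomposition:

- $\tilde B$ and $\beta$ have the same increments on $[-1,-\lambda]$;
- $\beta^\lambda$ has the law of $\lambda^HB^{-1/\lambda,-1}$, so its norm in $\Gamma$ has all moments;
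- $B^{-\lambda,\infty}(\lambda\,\cdot)$ is independent of $\beta$ and has the law of $\lambda^H\tilde B$.

Apply Chen's identity at time $-\lambda$, rescale time by $\lambda$, and condition on $\beta$. This gives the scaling equation

$$G(h;\varepsilon,\gamma)=\mathrm E\Big[S_{-1,-\lambda}(\varepsilon\beta+\gamma)\;G\big(h/\lambda;\ \varepsilon\lambda^H,\ \gamma^\lambda+\varepsilon\beta^\lambda\big)\Big]. \tag{8}$$

For $\Phi\in\mathscr E$, define $L_j\Phi$ by

$$\mathrm E\big[S_{-1,-\lambda}(\varepsilon\beta+\gamma)\,\Phi(\gamma^\lambda+\varepsilon\beta^\lambda)\big]=\sum_j\varepsilon^j(L_j\Phi)(\gamma).$$

The left side is a polynomial in $\varepsilon$ of bounded degree. For each $\varepsilon$, it defines a bounded operator on $\mathscr E$, by (a) and the moment bound on $\beta^\lambda$. So the $L_j$ are bounded operators on $\mathscr E$, depending on $\lambda$ but not on $h$. The coefficient of $\varepsilon^{2m}$ in (8) is

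$$G_m(h)=\lambda^{2mH}L_0G_m(h/\lambda)+\sum_{j<m}\lambda^{2jH}L_{2(m-j)}G_j(h/\lambda). \tag{9}$$

We now diagonalize $L_0$, which is given by $(L_0\Phi)(\gamma)=S_{-1,-\lambda}(\gamma)\Phi(\gamma^\lambda)$. Set

$$(U\Phi)(\gamma)=S_{-1,0}(\gamma)^{-1}\Phi(\gamma),\qquad(C_\lambda\Phi)(\gamma)=\Phi(\gamma^\lambda).$$

The operator $U$ is bounded and invertible on $\mathscr E$. Chen's identity gives

$$S_{-1,0}(\gamma)^{-1}S_{-1,-\lambda}(\gamma)=S_{-1,0}(\gamma^\lambda)^{-1},$$

that is, $UL_0=C_\lambda U$.

Insert (4) into the multilinear forms that define $\Phi$. For small $\lambda$, we obtain $C_\lambda=\sum_{n\ge0}\lambda^nQ_n$, with $\|Q_n\|\le c^{n+1}$. The identity $C_\lambda C_{\lambda'}=C_{\lambda\lambda'}$ shows that the $Q_n$ are projections and that $Q_nQ_{n'}=0$ for $n\ne n'$.

We argue by induction on $m$, with $\nu_{-1}=0$. By the induction hypothesis, the last sum in (9) has a $\nu_{m-1}$-expansion. Lemma 2 applies to $K=UG_m$ with $a=2mH$. Since $\nu_{m-1}+\mathbf 1_{2mH+\mathbb N}=\nu_m$, the first claim follows. The second holds because $\nu_m\le1$ in the stated cases. □

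### 3.3. Proof of Theorem 1, part (1)

Let $0<\ell\le t\wedge1$ and $0<h\le\ell/2$. The path

$$\gamma_\ell(s)=\big(s,\ \ell^{-H}B^{-\infty,t-\ell}_{t+\ell s}\big)$$

is $\mathscr G_{t-\ell}$-measurable, and has the law of $(s,\bar B_s)$ in $\Gamma$. By scaling and independence,

$$\mathrm E\big[S^I_{t-\ell,t}S^J_{t,t+h}\,\big|\,\mathscr G_{t-\ell}\big]=\ell^{[I]+[J]}\sum_mG_m^{I,J}(h/\ell)(\gamma_\ell).$$

Apply (3) on $[t-\ell,t]$. Since $X_{t-\ell}$ is $\mathscr G_{t-\ell}$-measurable, we obtain, for $\phi\in C_b^\infty$,

$$\mathrm E[\phi(X_t)S^J_{t,t+h}]=\sum_{|I|\le N}\ell^{[I]+[J]}\sum_m\mathrm E\big[V_I\phi(X_{t-\ell})\,G_m^{I,J}(h/\ell)(\gamma_\ell)\big]+O\big(\|\phi\|_{C^{N+1}}\ell^{N\kappa}\big). \tag{10}$$

Given a small $h$, set $\ell=\sqrt h$ and use (10) with this fixed $\ell$ for all lags $h'\in[h/4,h]$. By Proposition 1, we may replace $G_m(h'/\ell)$ by its expansion up to any order $M\notin\Lambda$. The additional error is $O(\|\phi\|_{C^N}h^{M/2})$, because the moments of $\|\gamma_\ell\|$ do not depend on $\ell$. What remains is an element of $\mathcal P_M$ as a function of $h'$.

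Since $N$ and $M$ are arbitrary, we have proved the following. For every $J$ and $N$, there are $M$, $j\ge1$ and $C$ such that, for all small $h$ and all $\phi\in C_b^\infty$,

$$\inf_{\pi\in\mathcal P_M}\ \sup_{h'\in[h/4,h]}\big|\mathrm E[\phi(X_t)S^J_{t,t+h'}]-\pi(h')\big|\le C\|\phi\|_{C^j}h^N. \tag{11}$$

By Lemma 1, $\mathrm E[\phi(X_t)S^J_{t,t+h}]$ has a $\nu$-expansion. Finally, (3) gives, in every $L^r$,

$$\Delta_hf(X_t)=\sum_{1\le|J|\le N}V_Jf(X_t)\,S^J_{t,t+h}+O(h^{N\kappa}). \tag{12}$$

Multiply by $g(X_t)$, take expectations, and use $\phi=gV_Jf$. As $N$ is arbitrary, part (1) follows. □

### 3.4. Proof of Theorem 1, part (2)

If $X_t$ is deterministic, part (2) reduces to part (1). By Section 2.3 and Lemma 3 below, we may therefore assume that $X_t$ is nondegenerate. In view of (12), it suffices to expand $u(h)=\mathrm E[S^J_{t,t+h}|X_t]$ in $L^r(\sigma(X_t))$.

Fix $N$, and take $M$ and $j$ from (11). Choose points $\theta_i\in[1/4,1]$ and functions $\chi_i\in\mathcal P_M$ such that $\pi=\sum_i\pi(\theta_i)\chi_i$ for all $\pi\in\mathcal P_M$. For $\theta\in[1/4,1]$, put

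$$\xi=S^J_{t,t+\theta h}-\sum_i\chi_i(\theta)\,S^J_{t,t+\theta_ih}.$$

The same linear combination of values annihilates $\mathcal P_M$. Hence (11) gives

$$|\mathrm E[\phi(X_t)\xi]|\le C\|\phi\|_{C^j}h^N. \tag{13}$$

By (b), the variables $\xi$ form an $L^2$-bounded family in a fixed finite sum of chaoses. They are therefore bounded in $\mathbb D^\infty$, uniformly in $h$ and $\theta$.

Let $a\ge jN$ be an integer. Take $\eta\in C_c^\infty(\mathbb R^e)$ with integral one and vanishing moments of orders $1,\dots,a-1$, and let $\eta_\delta=\delta^{-e}\eta(\cdot/\delta)$. If $\phi\in C_b^\infty$ and $|\phi|\le1$, Taylor's formula gives

$$\phi-\phi*\eta_\delta=\delta^a\sum_{|\beta|=a}\partial^\beta\phi_\beta,\qquad\|\phi_\beta\|_\infty\le C.$$

Apply (5) to this difference and (13) to $\phi*\eta_\delta$. Then

$$|\mathrm E[\phi(X_t)\xi]|\le C(\delta^a+\delta^{-j}h^N).$$

Taking $\delta=h^{1/j}$ and the supremum over $\phi$, we get $\|\mathrm E[\xi|X_t]\|_{L^1}\le Ch^{N-1}$. Since $\xi$ is bounded in $L^{2r}$, Hölder's inequality yields

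$$\Big\|u(\theta h)-\sum_i\chi_i(\theta)\,u(\theta_ih)\Big\|_{L^r}\le Ch^{(N-1)/(2r-1)}.$$

As $N$ is arbitrary, Lemma 1 applies. By uniqueness, the coefficients do not depend on $r$. The constant term in (6) vanishes because $\Delta_hf(X_t)\to0$ in $L^r$. □

### 3.5. Scalar equations

It remains to prove the following lemma. The same alternative governs absolute continuity, as shown by Nourdin and Simon [15]. The counting argument in Step 1 is that of Cass, Litterer and Lyons [6].

**Lemma 3.** *If $e=d=1$, then $X_t$ is either deterministic or nondegenerate.*

**Proof.** Write $b=V_0$ and $\sigma=V_1$. Let $z$ solve $\dot z=b(z)$, $z_0=x$. If $\sigma(z_s)=0$ for all $s\le t$, then $X=z$ on $[0,t]$, by (c). Assume from now on that $\sigma(z_{s_0})\ne0$ for some $s_0\le t$.

*Step 1: smoothness.* Let $\varphi(y,w)$ be the flow of $\sigma$ at time $w$, started from $y$. On an interval $[s,u]$, the Doss–Sussmann formula reads

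$$X_v=\varphi(A_v,B_v-B_s),\qquad\dot A_v=\frac{b\circ\varphi}{\partial_y\varphi}(A_v,B_v-B_s),\qquad A_s=X_s.$$

So $X_u$ is a Fréchet smooth function of $(X_s,B)\in\mathbb R\times C[s,u]$. Whenever $\sup_{[s,u]}|B-B_s|\le1$, its derivatives of each positive order are bounded by deterministic constants, and so is $\log(\partial X_u/\partial X_s)$.

Cut $[0,t]$ at the successive times when $B$ has moved by one, and let $\mathsf n$ be the number of pieces. By the chain rule, the $j$th Fréchet derivative of $X_t$ with respect to $B$ has norm at most $C_j^{\mathsf n}$.

The Cameron–Martin space embeds in the paths of finite $\rho$-variation for some $\rho<2$ (see [10]; for $H>1/2$, take $\rho=1$). Fix $\rho'>1/H$. By Borell's inequality, with probability at least $1-\mathrm e^{-y^2/2}$ we can write $B=w+w'$, where $|w|_{\rho'\text{-var}}\le C$ and $|w'|_{\rho\text{-var}}\le Cy$. On each complete piece, $w$ or $w'$ moves by at least $1/2$. Hence $\mathsf n\le C(1+y^\rho)$ on this event, and $\mathsf n$ has all exponential moments.

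A bounded multilinear form on $C[0,t]$ restricts to a Hilbert–Schmidt form on the Cameron–Martin space, with controlled norm. This follows by evaluating it on independent copies of $B$. Therefore $X_t\in\mathbb D^\infty$.

*Step 2: a lower bound for $\sigma_*=\sup_{s\le t}|\sigma(X_s)|$.* Apply (3) to the identity function, with $N\kappa\ge2$. Every nonempty word made only of ones carries a factor $\sigma(X_s)$. A word of length at least two containing a zero contributes at most $R|u-s|^{1+\kappa}$, since $S^I_{s,u}$ is then a time integral of products of increments of $B$. Thus

$$|X_u-X_s-b(X_s)(u-s)|\le R\big(\sigma_*+|u-s|^{1+\kappa}\big).$$

Divide $[0,s_0]$ into $j$ equal intervals and apply the discrete Gronwall lemma. This gives

$$|\sigma(z_{s_0})|\le\sigma_*+C|X_{s_0}-z_{s_0}|\le R\,(j\sigma_*+j^{-\kappa})$$

for all $j\ge1$. Choose the least $j$ with $Rj^{-\kappa}\le|\sigma(z_{s_0})|/2$. It follows that $1/\sigma_*$ has all moments.

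*Step 3: inverse moments.* The derivative of $X_t$ in a smooth direction $w$ is $\int_0^t\psi_s\,\mathrm dw_s$, where

$$\psi_s=\sigma(X_s)\,\mathrm e^{\Theta_t-\Theta_s},\qquad\Theta_s=\int_0^sb'(X_u)\,\mathrm du+\int_0^s\sigma'(X_u)\,\mathrm dB_u.$$

This is the usual formula for smooth drivers, and it extends by continuity. Step 1 gives $\|\Theta\|_\infty\le C\mathsf n$, and (c) applies to the pair $(X,\Theta)$. Together with Step 2, this shows that $1/\|\psi\|_\infty$ and the $\kappa$-Hölder norm of $\psi$ have all moments.

Consequently, $|\psi|\ge\|\psi\|_\infty/2$ on an interval whose length $\delta$ has all negative moments. Let $w$ be a fixed smooth monotone step from $0$ to $1$, rescaled to this interval. By self-similarity and stationarity of the increments, its Cameron–Martin norm is at most $C\delta^{-H}$. Hence $\|DX_t\|\ge C^{-1}\delta^H\|\psi\|_\infty$, which has all negative moments. □

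## 4. Study of the logarithmic terms

We first show that the scale in Theorem 1 is the exact one.

**Theorem 2.** *Let $H\in(1/4,1)\setminus\{1/2\}$ and $t>0$. For every $\alpha\in\Lambda\setminus\{0\}$ and every $0\le k<\nu(\alpha)$, there are an equation (1) satisfying Hörmander's condition and a function $f\in C_b^\infty$ for which $Z_{\alpha,k}\neq0$ in (6).*

Logarithms are already present in the setting of [9], namely for

$$X_t=x+\int_0^tb(X_s)\,\mathrm ds+B_t,\qquad b\in C_b^\infty(\mathbb R). \tag{14}$$

**Theorem 3.** *Let $H\in(0,1)\setminus\{1/2\}$ be rational, let $t>0$, and let $X$ solve (14). The expansion (6) has no logarithmic term with $\alpha<p+1$, and $Z_{p+1,k}=0$ for $k\ge2$. For all $f,g\in C_b^\infty$,*

$$\mathrm E[g(X_t)Z_{p+1,1}]=\sum_{j=1}^{q-1}w_j\,\mathrm E\Big[b^{(q)}(X_t)\,\big(g^{(q-j)}f^{(j)}\big)'(X_t)\Big],\qquad w_j=-\frac{(-1/2)^q}{j!\,(q-j)!}\binom{2Hj}{p+1}. \tag{15}$$

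*If $b$ is not constant, then $Z_{p+1,1}\ne0$ for at least one of $f=\sin$ and $f=\cos$.*

**Remark 3.** For $H=3/4$, the coefficient of $h^4\log h$ in $\mathrm E[g(X_t)f(X_{t+h})]$ is

$$-\tfrac3{512}\,\mathrm E\big[b''(X_t)\,(g'f')'(X_t)\big].$$

Coefficients of an expansion are unique even when the remainders are only controlled in probability. Theorem 3 therefore excludes an expansion in pure powers in that sense too, and hence also almost surely.

Both proofs use the following computation.

**Lemma 4.** *Let $a\ge0$, $c>-1$ and $\tau>0$. For small $h$, the integral $\int_0^\tau s^a(s+h)^c\,\mathrm ds$ is the sum of a convergent power series, a multiple of $h^{a+c+1}$ and, only if $n=a+c+1$ is an integer, the term*

$$-\binom cn h^n\log h.$$

*If $M\in\mathbb N$ and $|\chi(s)|\le Cs^M$, then $\int_0^\tau\chi(s)(s+h)^c\,\mathrm ds$ is of class $C^M$ on $h\ge0$.*

**Proof.** The integral over $[0,2h]$ is a multiple of $h^{a+c+1}$. On $[2h,\tau]$, integrate the series $\sum_n\binom cnh^ns^{a+c-n}$ term by term. The last claim follows by differentiating under the integral sign. □

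By the last claim, if the integrand contains a further factor with an expansion in powers of $s$, we may apply the lemma term by term.

### 4.1. Proof of Theorem 2

Write $\alpha=2mH+n+kp$ with $m,n\in\mathbb N$, where the last term is absent if $k=0$. We build an equation from three kinds of independent blocks, each started at zero.

*First block.* For $\mathrm dX=\mathrm dB$,

$$\mathrm E[1-\cos(X_{t+h}-X_t)]=1-\mathrm e^{-h^{2H}/2}.$$

This has a log-free expansion with leading term $h^{2H}/2$.

*Second block.* For $\mathrm dX=\mathrm dt+\mathrm dB$,

$$\mathrm E[\sin(X_{t+h}-X_t)]=\mathrm e^{-h^{2H}/2}\sin h.$$

This has a log-free expansion with leading term $h$.

*Third block, for rational $H$.* On $\mathbb R^4$, take $V_0=0$ and

$$V_1=\partial_1,\qquad V_2=\partial_2+\cos x_1\,\partial_3+\sin x_1\,\partial_4.$$

The fields $V_1$, $V_2$, $[V_1,V_2]$ and $[V_1,[V_1,V_2]]$ span $\mathbb R^4$. Put

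$$Y=X_t^3\cos X^1_t+X^4_t\sin X^1_t=\int_0^t\cos(B^1_t-B^1_s)\,\mathrm dB^2_s.$$

The function $s\mapsto\mathrm E[B^2_s(B^2_{t+h}-B^2_t)]$ is absolutely continuous on $[0,t]$, with derivative $H[(t+h-s)^{2H-1}-(t-s)^{2H-1}]$. Condition on $B^1$ and use Gaussian integration by parts, first for the piecewise linear interpolations and then in the limit, by (c). We find

$$\mathrm E\big[Y\sin(X^2_{t+h}-X^2_t)\big]=H\,\mathrm e^{-h^{2H}/2}\int_0^t\mathrm e^{-s^{2H}/2}\big[(s+h)^{2H-1}-s^{2H-1}\big]\,\mathrm ds.$$

Expand the exponential in the integral and apply Lemma 4. The term $s^{2Hi}$ can produce a logarithm only if $q$ divides $i+1$. So the expansion has the form $v_0+v_1\log h$, with $v_0$ and $v_1$ log-free. The leading term of $v_1$ comes from $i=q-1$ and equals $c_*h^p$, where

$$c_*=-H\,\frac{(-1/2)^{q-1}}{(q-1)!}\binom{2H-1}{p}.$$

This is nonzero because $2H$ is not an integer.

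Now take $m$ blocks of the first kind, $n$ of the second and $k$ of the third, with independent noises. The resulting equation satisfies Hörmander's condition. Let $\Psi$ be the product of the corresponding observables. By independence, the coefficient of $h^\alpha\log^kh$ in $\mathrm E[\Psi]$ is $2^{-m}c_*^k\ne0$.

On the other hand, $\Psi$ is a finite sum $\sum_ig_i(X_t)f_i(X_{t+h})$, where $g_i(X_t)\in L^2$ and the $f_i$ are trigonometric polynomials. Up to a constant, $\mathrm E[\Psi]$ equals $\sum_i\mathrm E[g_i(X_t)\widetilde P_tf_i(h)]$. Hence $Z_{\alpha,k}\ne0$ for one of the $f_i$. □

### 4.2. Proof of Theorem 3

Let $u(h)=\mathrm E[g(X_t)f(X_{t+h})]$. For $\alpha>0$, its coefficients are $u_{\alpha,k}=\mathrm E[g(X_t)Z_{\alpha,k}]$.

*Step 1: the coefficients as limits.* Take $N$ large and $M\notin\Lambda$ large. By (10), (12) and Proposition 1, for $h\le\ell/2$,

$$u(h)=\sum_{\alpha<M}\sum_ka_{\alpha,k}(\ell)\,(h/\ell)^\alpha\log^k(h/\ell)+O\big((h/\ell)^M+\ell^{N\kappa}\big).$$

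Here $a_{\alpha,k}(\ell)$ is the coefficient of $\theta^\alpha\log^k\theta$ in the expansion, as $\theta\to0$, of

$$\sum_{|I|,|J|\le N}\ell^{[I]+[J]}\sum_m\mathrm E\big[V_I(gV_Jf)(X_{t-\ell})\,G_m^{I,J}(\theta)(\gamma_\ell)\big]. \tag{16}$$

Compare this with the expansion of $u$ on $[\ell^2/4,\ell^2]$, using the equivalence of norms on $\mathcal P_M$. If $M$ and $N\kappa$ exceed $2p+2$, then for $\alpha\le p+1$ we have the following limit of polynomials in $y$:

$$\sum_ku_{\alpha,k}\,y^k=\lim_{\ell\to0}\ \ell^{-\alpha}\sum_ka_{\alpha,k}(\ell)\,(y-\log\ell)^k. \tag{17}$$

*Step 2: the words that produce logarithms.* Let $n_0$ and $n_1$ be the total numbers of zeros and ones in $I$ and $J$.

If $n_0=0$, then $S^I_{-1,0}S^J_{0,\theta}$ is a monomial in $B_0-B_{-1}$ and $B_\theta-B_0$. Its conditional expectation given $\mathscr G_{-1}$ is a polynomial in the corresponding increments of $\bar B$ and in the covariances of those of $\tilde B$. These covariances are the differences between those of $B$ and those of $\bar B$. Since $\bar B$ is analytic near zero, all these quantities are log-free.

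Next, $G_m^{I,J}=0$ for $2m>n_1$, and $G_m$ is log-free for $m<q$. So logarithms in (16) require $n_0\ge1$ and $n_1\ge2q$. In that case $[I]+[J]=p+1$ if $(n_0,n_1)=(1,2q)$, and $[I]+[J]\ge p+1+H$ otherwise.

For $(n_0,n_1)=(1,2q)$, the logarithms come only from $G_q^{I,J}(\theta)(\gamma_\ell)$. This quantity is deterministic, because all $2q$ noise letters are taken by $\tilde B$. Its logarithmic coefficients therefore equal those of the unconditional expectation $\mathrm E[S^I_{-1,0}S^J_{0,\theta}]$. Thus, for $k\ge1$,

$$a_{\alpha,k}(\ell)=\ell^{p+1}\big(\mathrm E[c_{\alpha,k}(X_{t-\ell})]+O(\ell^H)\big), \tag{18}$$

where $c_{\alpha,k}(y)$ is the coefficient of $\theta^\alpha\log^k\theta$ in

$$F_y(\theta)=\sum_{(n_0,n_1)=(1,2q)}V_I(gV_Jf)(y)\,\mathrm E\big[S^I_{-1,0}S^J_{0,\theta}\big].$$

*Step 3: a Gaussian computation.* Let $Y$ solve $\mathrm dY=\delta\,b(Y)\,\mathrm ds+\varepsilon\,\mathrm dB$ with $Y_{-1}=y$. By the Taylor expansion (3), the sum defining $F_y(\theta)$ is the expected coefficient of $\delta\varepsilon^{2q}$ in $g(Y_0)f(Y_\theta)$.

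Put $y_s=y+\varepsilon(B_s-B_{-1})$. Since $Y_s=y_s+\delta\int_{-1}^sb(y_v)\,\mathrm dv+O(\delta^2)$, the coefficient of $\delta$ is

$$\int_0^1\big[g'(y_0)f(y_\theta)+g(y_0)f'(y_\theta)\big]\,b(y_{-s})\,\mathrm ds+\int_0^\theta g(y_0)f'(y_\theta)\,b(y_s)\,\mathrm ds. \tag{19}$$

For a smooth function $\Psi$ of three variables, the expected coefficient of $\varepsilon^{2q}$ in $\Psi(y_{s_1},y_{s_2},y_{s_3})$ is $\frac1{q!}\mathcal D^q\Psi(y,y,y)$, where

$$\mathcal D=\frac12\Big(\sum_i(1+s_i)^{2H}\partial_i\Big)\Big(\sum_j\partial_j\Big)-\frac12\sum_{i<j}|s_i-s_j|^{2H}\partial_i\partial_j.$$

The second integral in (19) is log-free, as the substitution $s=\theta s'$ shows. In the first, $(s_1,s_2,s_3)=(0,\theta,-s)$, and we obtain log-free factors multiplied by

$$\int_0^1(1-s)^{2Hl}s^{2Hi}(s+\theta)^{2Hj}\,\mathrm ds,\qquad l+i+j\le q.$$

By Lemma 4, a logarithm requires $j\ge1$ and $2H(i+j)\in\mathbb N$. This forces $i+j=q$ and $l=0$. The relevant terms of $\mathcal D^q/q!$ are thus

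$$\frac{(-1/2)^q}{j!\,(q-j)!}\,s^{2H(q-j)}(s+\theta)^{2Hj}\,(\partial_1\partial_3)^{q-j}(\partial_2\partial_3)^j.$$

The integral in $s$ contributes $-\binom{2Hj}{p+1}\theta^{p+1}\log\theta$, which vanishes for $j=0$ and $j=q$. So the only logarithmic coefficient of $F_y$ is

$$c_{p+1,1}=\sum_{j=1}^{q-1}w_j\,b^{(q)}\,\big(g^{(q-j)}f^{(j)}\big)'.$$

Inserting this in (18) and (17) proves (15). It also shows that $u_{\alpha,k}=0$ for all other $(\alpha,k)$ with $\alpha\le p+1$ and $k\ge1$. As $g$ is arbitrary, the corresponding $Z_{\alpha,k}$ vanish.

*Step 4: the coefficient is nonzero.* Suppose that $Z_{p+1,1}=0$ for both $f=\sin$ and $f=\cos$. Formula (15) with $f(y)=\mathrm e^{\mathrm iy}$ and $g(y)=\mathrm e^{\mathrm i\zeta y}$ gives

$$(\zeta+1)\Big(\sum_{j=1}^{q-1}w_j\zeta^{q-j}\Big)\,\mathrm E\big[b^{(q)}(X_t)\,\mathrm e^{\mathrm i(\zeta+1)X_t}\big]=0,\qquad\zeta\in\mathbb R.$$

Each $w_j$ is nonzero, since $2Hj\notin\mathbb N$ for $1\le j<q$. The polynomial factor therefore has finitely many zeros. By continuity, the Fourier transform vanishes identically, so $b^{(q)}(X_t)=0$ almost surely.

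The law of $X_t$ has support $\mathbb R$. Indeed, the solution of (14) depends continuously on the driver in the uniform norm, every point can be reached by some driver, and $B$ has full support. Hence $b^{(q)}\equiv0$. Being a bounded polynomial, $b$ is constant. □
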